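\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Wormholes and P-resolutions with several curves]{Wormhole singularities and P-resolutions with several exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We list all wormhole singularities by a closed formula, and we count them. We then extend the Hacking--Tevelev--Urz\'ua bound on extremal P-resolutions to any number of exceptional curves. A cyclic quotient singularity has at most $C^r$ P-resolutions with $r$ exceptional curves and only Wahl singularities, where $C$ is an absolute constant. Exponential growth occurs, with a base larger than $2$. When all T-singularities are allowed, we determine the maximal number up to a factor exponential in $r$.
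\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $0<q<m$ be coprime. By Koll\'ar and Shepherd-Barron \cite{KSB}, the components of the deformation space of the cyclic quotient singularity (c.q.s.) $\frac1m(1,q)$ are indexed by its P-resolutions. These are the partial resolutions with relatively ample canonical class whose singular points are T-singularities $\frac1{dn^2}(1,dna-1)$. We allow $n=1$, which gives $A_{d-1}$. The singular points with $d=1$ are the Wahl singularities. Christophersen \cite{Chr} and Stevens \cite{Ste} showed how to read the P-resolutions from the dual chain $\frac m{m-q}=[k_1,\dots,k_s]$, the Hirzebruch--Jung continued fraction with all $k_i\ge2$.

A P-resolution is extremal if it has one exceptional curve and only Wahl singularities. Hacking, Tevelev and Urz\'ua proved that a c.q.s.\ has at most two of them \cite[Theorem 4.3]{HTU}. Those with exactly two are the wormhole singularities of Urz\'ua and Vilches \cite{UV}. Negrete \cite{Neg} classified them by an algorithm. He reduces to the basic ones, and finds these by solving a linear system for each number of weights and each rotation of the diagonals. He also suggests extending the theory to more general P-resolutions \cite[end of \S3]{Neg}. Complete counts of P-resolutions are available for some restricted families of chains, see for instance \cite{FP}.

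In this paper we replace the algorithm by a formula, and then we drop both conditions in the definition of an extremal P-resolution. Our approach is as follows.
\begin{enumerate}
\item We write the dual chain as a word in two letters. A P-resolution with $r$ curves pairs the letters along $O(r)$ bands.
\item For an extremal P-resolution the pairing comes from one reflection of a cyclic word. Two such reflections determine the word up to a free factor.
\item In general we recover the bands scale by scale. This takes $O(r)$ bits in total, together with one integer for each pair of periodic ends that can slide against each other.
\end{enumerate}

Put $L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The \emph{word of} $\frac1m(1,q)$ is
\[
K=R^{k_1-2}LR^{k_2-2}L\cdots LR^{k_s-2}.
\]
By induction on its length, it is the unique word with $K\binom11=\binom{m-q}{q}$. For a word $Z$, let $Z^*$ be obtained by reversing $Z$ and exchanging the two letters. As a matrix, it is the transpose of $Z$.

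\begin{definition}\label{def:worm}
Let $0<a<p$ be coprime. The \emph{wormhole words} are the following cyclic words. Each has four distinguished factors $LL$, called its \emph{tips}.
\begin{itemize}
\item[(I)] For $p$ even, the word $F_0F_1\cdots F_{2p-1}$, where $F_i=L$ if $i+\lfloor (i+1)a/p\rfloor-\lfloor ia/p\rfloor$ is even, and $F_i=R$ otherwise. The tips are the $F_{i-1}F_i$ with $ia\equiv0,-1 \pmod p$.
\item[(II)] For $p$ odd and any word $B$, possibly empty, the word $E_0BE_1B^*E_2B\cdots E_{2p-1}B^*$, where $E_i=LL$ if $\lfloor 2ia/p\rfloor$ is even, and $E_i=RR$ otherwise. The tips are the $E_i$ with $2ia\equiv0,-1\pmod p$.
\end{itemize}
\end{definition}

Our first two results concern wormholes.

\begin{theorem}[= Theorem \ref{thm:class}]\label{A}
A c.q.s.\ with word $K$ is a wormhole singularity if and only if one of the following holds.
\begin{itemize}
\item[(a)] For some $h\ge0$, the word $LR^hLK$ is a rotation of a wormhole word, and its initial factor $LR^hL$ is not a tip.
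\item[(b)] $K=XRVRX^*$, where $X$ is any word and $LV$ is a rotation of a wormhole word.
\end{itemize}
\end{theorem}

The number of parameters $(p,a)$ and $(p,a,B)$ that give a word of length $2N$ is
\[
\theta_N=\frac{1+(-1)^N}{2}\,\varphi(N)+\sum_{\substack{pe=N,\ e\ge2\\ p\ge3\text{ odd}}}\varphi(p)\,2^{e-2}.
\]

\begin{corollary}[proved in Section \ref{s3}]\label{B}
Count singularities as pairs $(m,q)$. The number of wormhole singularities with dual chain of length $s\ge4$ is
\[
\frac14\Big((s-3)\,\theta_{s-1}+\sum_{n=4}^{s}n\,2^{s-n}\,\theta_{n-2}\Big).
\]
The number of those with $m\le x$ is asymptotic to $cx$, for a constant $0<c<\infty$.
\end{corollary}

The next theorem is our main result. For $r\ge1$, $j\ge0$ and $s\ge2$, consider the P-resolutions with at most $r$ exceptional curves and at most $j$ singular points with $d=2$. The other singular points are arbitrary, so the Milnor number is not bounded. Let $N(r,j,s)$ be the largest number of such P-resolutions of a c.q.s.\ whose dual chain has length at most $s$.

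\begin{theorem}[= Theorem \ref{thm:main}]\label{C}
There is an absolute constant $C$ such that, for all $r,j,s$,
\[
20^{-t}\binom{s+t}{t}\le N(r,j,s)\le C^r\binom{s+t}{t},\qquad\text{where }\ t=\min\Big\{\Big\lfloor\frac j2\Big\rfloor,\Big\lfloor\frac{r+1}4\Big\rfloor\Big\}.
\]
In particular, a bound independent of the singularity exists if and only if $r\le2$ or $j\le1$.
\end{theorem}

Let $M_r$ be the supremum, over all c.q.s., of the number of P-resolutions with exactly $r$ exceptional curves and only Wahl singularities. Thus $M_0=1$, and $M_1=2$ by \cite{HTU}.

\begin{theorem}[= Theorem \ref{thm:wahl}]\label{D}
We have $2^r\le M_r\le C^r$ for all $r$. The limit $\gamma=\lim M_r^{1/r}$ exists. Moreover $M_3\ge10$ and $\gamma\ge20^{1/4}>2$.
\end{theorem}

So the Hacking--Tevelev--Urz\'ua theorem extends to every $r$, but the natural guess $M_r=2^r$ is false.

The reflections in Section \ref{s3} are the para-symmetries of Degtyarev and Salepci \cite{DS}, who studied products of two Dehn twists in the modular group. They proved that there are at most two (see also Orevkov \cite{Ore}), and they gave a description of the elements with two factorizations. Proposition \ref{prop:axes} should be regarded as an explicit version of that work. What we add in Section \ref{s3} is the passage to singularities and the counts. For products of commutators in a free group, a uniform bound in the spirit of Theorem \ref{D} is due to Bestvina and Feighn \cite{BF}. The idea of treating a word scale by scale, with linear equations for its periodic factors, comes from the theory of word equations, see \cite{Jez}.

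\subsubsection*{Summary of contents}
Section \ref{s2} translates P-resolutions into fillings of words. Section \ref{s3} proves Theorem \ref{A} and Corollary \ref{B}. Section \ref{s4}, which is independent of Section \ref{s3}, proves Theorems \ref{C} and \ref{D}. Section \ref{s5} contains examples, including the one that gives $M_3\ge10$.

\section{Preliminaries on P-resolutions and words}\label{s2}

In a triangulated polygon $P_0\cdots P_n$, the \emph{index} $b_i$ is the number of triangles at $P_i$. An \emph{ear} is a vertex of index $1$. The indices add up to $3(n-1)$. If $n\ge3$, there are at least two ears, and no two are adjacent. If $n\ge4$, every ear has a neighbor of index at least $3$.

A c.q.s.\ with $s=1$ has only one P-resolution. For the others we use the following description.

\begin{theorem}[\cite{Chr,Ste,Alt}, see also {\cite[\S2]{TU}}]\label{thm:CS}
Let $s\ge2$. The P-resolutions of $\frac1m(1,q)$ are in bijection with the triangulations of $P_0\cdots P_s$ such that $d_i:=k_i-b_i\ge0$ for $1\le i\le s$. Each P-resolution is toric. Its fixed points correspond to the $i\ge1$ with $d_i>0$, and such a point has $d=d_i$, where a smooth point has $d=1$. The number of exceptional curves is one less than the number of fixed points.
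\end{theorem}

As in \cite{Neg}, we call $b_0$ the hidden index.

\begin{definition}
Give the vertices of $P_0\cdots P_n$, $n\ge2$, positive integer \emph{capacities} $c_i$. A \emph{filling} is a triangulation with $b_i\le c_i$ for all $i$. The vertex $P_i$ carries $c_i-b_i$ \emph{marks}, and it is \emph{marked} if this number is positive. A filling is \emph{simple} if no vertex has more than one mark.
\end{definition}

All fillings of given capacities have the same total number of marks. If $c_i\ge2$ for $0<i<n$, we record the capacities by the word
\[
U=R^{c_0-1}LR^{c_1-2}L\cdots LR^{c_{n-1}-2}LR^{c_n-1},
\]
and speak of fillings of $U$. Every word with at least two letters $L$ arises exactly once. The letters $L$ are the sides other than the \emph{base} $P_nP_0$, and each letter $R$ belongs to a vertex. The vertices $P_1,\dots,P_{n-1}$ are called \emph{interior}. All capacities are at least $2$ exactly when $U=RVR$. In that case we may forget the base and use the cyclic word $LV=\prod_iLR^{c_i-2}$.

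\begin{lemma}\label{lem:steps}
Consider a filling of a word $Z$ with $n\ge3$ letters $L$. Exactly one of the following holds.
\begin{enumerate}
\item $Z=LZ'R$ or $Z=RZ'L$. Cutting off an ear gives a filling of $Z'$ with the same marks.
\item $Z$ begins and ends with $R$, and $P_0$ or $P_n$ is marked. Removing all $d$ marks of $P_0$, or else of $P_n$, gives a filling of $Z'$, where $Z=R^dZ'$, respectively $Z=Z'R^d$.
\item $Z$ begins and ends with $R$, and $P_0,P_n$ are unmarked. Removing the triangle on the base gives fillings of $Z'$ and $Z''$, where $Z=RZ'RZ''R$ and all marks of the apex are given to $Z''$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ begins with $L$, then $c_0=1$ and $P_0$ is an ear. So $P_n$ is not an ear, and $Z$ ends with $R$. Cutting off $P_0$ lowers $c_1$ and $c_n$ by one, which gives $Z'$. The case where $Z$ ends with $L$ is symmetric, and (2) is clear.

In (3) we have $b_0,b_n\ge2$, so the apex $P_i$ has $1<i<n-1$. Write $c_i=c'+1+c''$, where $c'$ is the index of $P_i$ in $P_0\cdots P_i$. Then $c_i-2=(c'-1)+1+(c''-1)$, which gives the factorization.
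\end{proof}

\begin{lemma}\label{lem:glue}
Let $Z,Z'$ be words with at least two letters $L$, and let $X$ be any word.
\begin{enumerate}
\item The fillings of $XZX^*$ and of $Z$ are in a bijection that preserves marks.
\item Fillings of $Z$ and $Z'$ glue to a filling of $RZRZ'R$, and to a filling of the cyclic word $ZXZ'X^*$. Marks are added at common vertices. In the second case there is no common vertex if $X$ contains both letters.
\item The fillings of $Z$ are the P-resolutions with hidden index $1$ of the c.q.s.\ with word $Z$, and the numbers of marks are the $d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Steps (1) and (3) of Lemma \ref{lem:steps} can be reversed. This gives (1) and the first gluing. For the second, glue the polygons of $Z$ and $XZ'X^*$ along their bases. For (3), the capacities $(1,k_1,\dots,k_s)$ have word $LKR$, so (1) applies.
\end{proof}

\section{Classification of wormhole singularities in closed form}\label{s3}

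We first treat cyclic words, and then restore the hidden vertex.

Let $W$ be the cyclic word of a polygon with all capacities at least $2$, whose fillings have two marks in total. The polygon has $N+2\ge4$ vertices, $W$ has length $2N$, and it has four more letters $L$ than $R$. Every ear is marked. So a filling has exactly two ears, both of capacity $2$, and no other marks.

Cut off one ear. Only step (1) of Lemma \ref{lem:steps} applies to the rest, so $W=LL\,A\,LL\,A^*$. Conversely, each such expression gives exactly one filling by Lemma \ref{lem:glue}. Index the letters by $\mathbb Z/2N$. We have shown that fillings correspond to \emph{axes}, meaning classes $u$ modulo $N$ such that
\begin{equation}\label{eq:axis}
W_i=L\ \text{ if } i\equiv u-1,u\!\!\pmod N,\qquad W_{2u-1-i}\ne W_i\ \text{ otherwise.}
\end{equation}

\begin{proposition}[cf.\ {\cite[\S3]{DS}}]\label{prop:axes}
The word $W$ has at most two axes. It has two if and only if it is a wormhole word, and then the four ears are its tips. The parameters in Definition \ref{def:worm} are in bijection with the pairs formed by a wormhole word and one of its tips, up to rotation.
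\end{proposition}

\begin{proof}
Define $H\colon\mathbb Z\to\mathbb Z$, up to a constant, by $H(i+1)-H(i)=1$ if $W_i=L$ and $-1$ otherwise. For an axis $u$ we have $H(u+y)-H(u-y)=2$ whenever $0<y<N$. Suppose that $u_1<u_2<u_3<u_1+N$ are axes, and put $x_i=u_1+u_2+u_3-2u_i$. Then $H(x_1)-H(x_2)$, $H(x_2)-H(x_3)$ and $H(x_1)-H(x_3)$ all equal $2$, which is absurd.

Now let $0$ and $D$ be axes, with $0<D<N$. Put $e=\gcd(N,D)$ and $N=pe$. The orbits of the group generated by the two reflections are
\[
O_l=\{i:\ i\equiv l\text{ or }-1-l \bmod 2e\},\qquad 0\le l<e.
\]
By \eqref{eq:axis}, one letter of an orbit determines the others. The orbits $O_0$ and $O_{e-1}$ contain letters prescribed to be $L$. Hence $W$ is determined by $N$, $D$ and $B=W_1\cdots W_{e-2}$.

If $e=1$, this uniqueness gives $W_{i+N}=W_i$. Each half of $W$ then has two more letters $L$ than $R$, so $p=N$ is even. Suppose that $e\ge2$ and $p$ is even. Then $D/e$ is odd. The axis $D$ shows that $O_0$ has equally many letters $L$ and $R$, while the axis $0$ shows that it has four more letters $L$. So $p$ is odd when $e\ge2$.

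It remains to see that Definition \ref{def:worm} realizes each remaining case exactly once.

For $e=1$, choose $a$ with $aD\equiv-1\pmod p$. The number $\chi_i=\lfloor(i+1)a/p\rfloor-\lfloor ia/p\rfloor$ is $1$ if $ia\in\{-a,\dots,-1\}$ modulo $p$, and $0$ otherwise. The two reflections act on $z=ia$ by $z\mapsto-a-z$ and $z\mapsto-2-a-z$. So the first preserves $\chi_i$ except at $i\equiv-1,0$, and the second except at $i\equiv D-1,D$. Both change the parity of $i$. Since $\chi_0=\chi_{D-1}=0$, $\chi_{-1}=\chi_D=1$ and $D$ is odd, the word (I) satisfies \eqref{eq:axis} for both axes.

For $e\ge2$, write $D=eu$ and choose $a$ with $2au\equiv-1\pmod p$. We have $E_i=LL$ exactly when $z=ia$ lies in $\{0,\dots,\frac{p-1}2\}$ modulo $p$. The reflections in the centers of $E_0$ and $E_u$ exchange the factors $B$ and $B^*$, and act by $z\mapsto-z$ and $z\mapsto-1-z$. They exchange $LL$ and $RR$, except at $z=0$ and $z=\frac{p-1}2$ respectively, where $E_i=LL$. So the word (II) has both axes.
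\end{proof}

\begin{theorem}\label{thm:class}
The wormhole singularities are those in (a) and (b) of Theorem \ref{A}. The two cases are disjoint, and $K$ determines $h$, respectively $X$ and $V$. Case (a) consists of the basic wormhole singularities of \cite{Neg}, that is, those with hidden index greater than $1$.
\end{theorem}

\begin{proof}
All extremal P-resolutions of a c.q.s.\ have hidden index $b_0=3(s-1)+2-\sum k_i$.

If $b_0\ge2$, they are the fillings of the cyclic word $LR^{b_0-2}LK$ in which $P_0$ is unmarked. By Proposition \ref{prop:axes}, there are two of them exactly in case (a), with $h=b_0-2$.

Suppose that $b_0=1$ and that there are two. Then $s\ge3$, and they are fillings of $K$. Apply step (1) of Lemma \ref{lem:steps} as long as possible, and write $K=XZX^*$. Since $Z$ has two fillings, it has at least three letters $L$, and so $Z=RVR$. By Proposition \ref{prop:axes}, $LV$ is a wormhole word. The converse follows from Lemma \ref{lem:glue}.
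\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
A wormhole word with $n$ vertices has length $2(n-2)$, and its rotations act freely on vertices and on sides. There are $\theta_{n-2}$ such words with a chosen tip. So there are $\frac{n-4}4\theta_{n-2}$ with a chosen vertex that is not a tip, and $\frac n4\theta_{n-2}$ with a chosen side. In case (a) we have $n=s+1$. In case (b) the word $X$ has length $s-n$. This proves the formula.

For the asymptotics, let $\|Z\|$ be the sum of the entries of the matrix $Z$, so that $m=\|K\|$. Let $J$ be the matrix with all entries $1$. Then $LL=J+S$ and $RR=J-S$, where $S$ is skew-symmetric, $S^2=-1$, and $ZSZ^*=S$ for every word $Z$. It follows that $W=LLALLA^*$ has trace $\tau=\|A\|^2-2$. We claim that
\begin{equation}\label{eq:conv}
\sum_{W}\frac{N\log\tau}{\tau}<\infty,
\end{equation}
where $W$ runs over the wormhole words and $2N$ is the length of $W$.

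In type (I), and in type (II) with $B$ empty, $A$ has $N/2-1$ letters of each kind. Expanding the matrix product gives $\|A\|\ge N^2/4$. There are at most $2N$ such words for each $N$, so this part of the sum converges.

Otherwise $\delta=\|B\|\ge3$. Let $y_i$ be the norm of the prefix of $A=BE_1B^*\cdots B$ that ends with the $i$-th factor $B$ or $B^*$. The identities above give $y_1=\delta$, $y_2=\delta^2$ and $y_{i+1}=\delta y_i\pm y_{i-1}$. Hence $\|A\|\ge(\delta-1)^p$. Also $p\ge3$, $N\le p\delta$, and fewer than $\delta$ words $B$ have norm $\delta$. This proves \eqref{eq:conv}.

In case (a) the entries of $LR^hL$ are at most $h+2$, so $1/m\le(h+2)/\tau$. The capacities $h+2$ of $W$ add up to $3N+2$. So $\sum1/m$ converges over the singularities in case (a), and only $o(x)$ of them have $m\le x$.

In case (b), the vector $(y,z)=(1,1)X$ runs once over the coprime pairs of positive integers, and
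\[
m=Q_V(y,z):=(y,z)\,RVR\,\tbinom yz .
\]
The coefficients of $y^2$ and $z^2$ are at least $1$, and that of $yz$ is at least $\tau$. So the area $\alpha_V$ of $\{y,z\ge0,\ Q_V\le1\}$ is at most $(1+\log\tau)/\tau$, and $\sum_V\alpha_V<\infty$ by \eqref{eq:conv}. For each $V$, the number of pairs with $Q_V\le x$ is at most $\alpha_Vx$ and is asymptotic to $6\alpha_Vx/\pi^2$. Dominated convergence gives the result with $c=\frac6{\pi^2}\sum_V\alpha_V$.
\end{proof}

\section{P-resolutions with several exceptional curves}\label{s4}

Fix a c.q.s.\ with $s\ge4$; the others have at most two P-resolutions. Let $U$ be the word of the capacities $(s,k_1,\dots,k_s)$. Since $b_0<s$ in every triangulation, the fillings of $U$ are exactly the P-resolutions. One with $r$ curves has $v=r+2$ marked vertices. We bound their number by describing each filling briefly to a reader who knows $U$. We proceed as follows.
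\begin{enumerate}
\item Cut a filling into $O(v)$ bands, and show that a band is almost determined by its approximate position (Lemmas \ref{lem:ends} and \ref{lem:pin}).
\item Sort the bands by scale, and show that at each scale there are few places to look (Lemma \ref{lem:budget}).
\item Locate the periodic parts by a linear system on a tree (Lemma \ref{lem:graph} and Proposition \ref{prop:stage}).
\item Recover the filling from its bands (Lemma \ref{lem:finish}).
\end{enumerate}
All constants in $O(\cdot)$ are absolute. We write $U_x$ for the letter in position $x$, and identify intervals of positions with factors of $U$. We use the theorem of Fine and Wilf \cite{FW} in the following form.
\begin{equation}\label{FW}\tag{FW}
\parbox{0.85\textwidth}{If two intervals with periods $\ell$ and $\ell'$ share at least $\ell+\ell'$ letters, then their union has period $\gcd(\ell,\ell')$.}
\end{equation}

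\begin{definition}
Given a filling of $U$, apply Lemma \ref{lem:steps} repeatedly until only words with two letters $L$ remain. The intervals that occur are the \emph{nodes}, and the final ones are the \emph{leaves}. When step (1) is applied to a node $[x,y]$, we call $(x,y)$ a \emph{matched pair}. A \emph{band} is the set of pairs
\[
(x,y),\ (x+1,y-1),\ \dots,\ (x+l,y-l)
\]
from a maximal sequence of consecutive steps (1). Its \emph{sides} are $[x,x+l]$ and $[y-l,y]$. If the left side reads $X$, then the right side reads $X^*$. We call $X$ the \emph{word of the band}. A \emph{sub-band} is a set of consecutive pairs of a band.
\end{definition}

Matched pairs do not cross. Each marked vertex has its marks in exactly one step (2) or one leaf, and the middle vertex of a leaf is marked. So there are at most $v$ leaves and steps (2) together, and fewer than $v$ steps (3). A leaf has the form $R^aLR^bLR^c$. Hence there are at most $2v$ bands, and the unmatched letters form at most $8v$ constant intervals.

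\begin{lemma}\label{lem:ends}
Let $(x,y)$ be the outermost pair of a band. Let $h\ge0$ be maximal such that $U_{x-i}$ and $U_{y+i}$ exist and differ for $1\le i\le h$. If $h>0$ then, up to exchanging left and right, $U_y=R$ and $U_{y+1}=\dots=U_{y+h}=L$.

Consequently, among the bands of all fillings of $U$, at most two contain a given pair.
\end{lemma}

\begin{proof}
Let $h>0$. Then the node $Z=[x,y]$ is not $U$, and it does not come from step (3). So it comes from step (2), say applied to $R^dZ$. Then $U_y=R$ and $U_{y+1}=L$. Let $L^{h'}$ be the maximal string of letters $L$ after $y$.

Pass from $R^dZ$ to larger and larger nodes. The only move that adds $L$ on the right is $Z'\mapsto RZ'L$. The only move that adds nothing on the right is $Z'\mapsto R^{d'}Z'$. So $Z$ is preceded by $R^{h'+1}$, and $h=h'$.

Now take any pair of a band. The band continues inwards exactly while the node has different end letters and at least three letters $L$. This depends only on $U$. Outwards, continue the pair while the letters differ. The band stops either at the end of this continuation, or just before its final string of letters $L$.
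\end{proof}

From now on $\lambda$ runs over $1,2,4,8,\dots$.

\begin{lemma}\label{lem:pin}
Fix integers $x_0,y_0$. Among the bands of all fillings of $U$ whose word has least period greater than $\lambda$, only $O(1)$ contain a pair $(x,y)$ with $|x-x_0|\le\lambda$ and $|y-y_0|\le\lambda$.
\end{lemma}

\begin{proof}
For $\lambda\le8$ this follows from Lemma \ref{lem:ends}, so let $\lambda>8$. Such a band has more than $\lambda$ pairs. So it has a pair $(x,y)$ within $2\lambda$ of $(x_0,y_0)$ in each coordinate, with $\lambda\mid x$. Its left side contains an interval $I$ of $\lambda/2$ letters that begins or ends at $x$. At the cost of $O(1)$ choices, fix $x$ and $I$, and confine $y$ to $\lambda/8$ consecutive values. By Lemma \ref{lem:ends}, it suffices to show that at most two values of $y$ occur.

If two values occur, then $I^*$ appears at two positions less than $\lambda/8$ apart. So $I$ has a period $\ell<\lambda/8$. Let $S\supset I$ be the maximal interval of period $\ell$. The mirror images of $I$, for the various $y$, pairwise share more than $\ell$ letters. So they lie in one maximal interval $S'$ of period $\ell$.

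The left side of the band does not have period $\ell$, so it passes an end of $S$. Since the two sides are mirror images, the reflection $z\mapsto x+y-z$ sends this end of $S$ to the opposite end of $S'$. This leaves two values of $x+y$.
\end{proof}

\begin{definition}
A word is \emph{$\lambda$-plain} if it is $X_1X_2X_3$, where $X_1$ and $X_3$ have periods at most $\lambda$ and $|X_2|\le\lambda$. Empty factors are allowed. The \emph{scale} of a band is the least $\lambda$ for which its word is $\lambda$-plain.

A \emph{$\lambda$-witness} is an interval of length at most $20\lambda$ that is not $\lambda$-plain. A word is \emph{$\lambda$-periodic} if it has length at least $20\lambda$ and its least period lies in $(\lambda,2\lambda]$.
\end{definition}

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item A word that is $2\lambda$-plain but not $\lambda$-plain contains a $\lambda$-witness.
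\item In a $\lambda$-periodic word, every factor of length $10\lambda$ is a $\lambda$-witness.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the word as $X_1X_2X_3$ at scale $2\lambda$. Let $Y$ consist of $X_2$ and the $8\lambda$ nearest letters on each side, or all of them if there are fewer. Suppose that $Y=Y_1Y_2Y_3$ is $\lambda$-plain. If $X_1\not\subset Y$, then $X_1$ shares at least $3\lambda$ letters with $Y_i$ for $i=1$ or $i=3$. By \eqref{FW}, $X_1\cup Y_i$ has a period at most $\lambda$. In both cases $X_1\cup Y$ is $\lambda$-plain. The same argument on the right shows that the whole word is $\lambda$-plain, a contradiction. So $Y$ is a witness.

(2) A $\lambda$-plain factor of length $10\lambda$ contains $3\lambda$ consecutive letters with a period at most $\lambda$. By \eqref{FW}, the whole word would have such a period.
\end{proof}

Fix a filling. Cut both sides of each band according to a factorization $X_1X_2X_3$ at its scale, and cut the unmatched letters into at most $8v$ constant intervals. This partitions $U$ into at most $20v$ \emph{pieces}. Put
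\[
\beta_\lambda=\#\{\text{bands of scale }2\lambda\}+\frac1\lambda\sum_{\text{pieces }A,\ |A|\le20\lambda}|A|.
\]
Each piece contributes a geometric series with sum at most $40$, so
\begin{equation}\label{eq:budget}
\sum_\lambda\beta_\lambda=O(v).
\end{equation}

Now fix $\lambda$, and say ``witness'' for $\lambda$-witness. Let $G$ be the set of positions outside the bands of scale greater than $2\lambda$.

\begin{definition}
A \emph{run} is a maximal $\lambda$-periodic interval in $G$. A \emph{link} is a maximal sub-band with $\lambda$-periodic word, in a band of scale $2\lambda$.
\end{definition}

We collect some consequences of \eqref{FW}. Distinct runs share fewer than $4\lambda$ letters. Each side of a link lies in a unique run, which has the same least period. A link shares at least $4\lambda$ letters with the factor $X_1$ or $X_3$ of its band, and therefore contains that factor. So a band has at most two links.

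Two sides of links in the same run are disjoint, by maximality of links. Removing these sides cuts the run into \emph{gaps}, possibly empty. A run that contains no side is a single gap. The sides of all links are ordered from left to right, compatibly with the order of the runs. The links pair them without crossings, as one sees from the middle pair of each link.

\begin{lemma}\label{lem:budget}
\begin{enumerate}
\item A family of disjoint witnesses in $G$ that meet no link has $O(\beta_\lambda)$ members. If $G$ contains a witness, then $\beta_\lambda\ge1$.
\item There are $O(\beta_\lambda)$ links, runs and gaps, and the gaps have total length $O(\lambda\beta_\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A piece in $G$ with least period greater than $\lambda$ belongs to a band of scale $2\lambda$. If its length is at least $20\lambda$, it lies in a link. Otherwise it meets $O(1)$ disjoint witnesses, since witnesses are longer than $\lambda$.

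Consider a witness in $G$ that meets no such piece. The first and last pieces that it meets have periods at most $\lambda$. So the pieces strictly between them have total length greater than $\lambda$, and each has length at most $20\lambda$. They contribute more than $1$ to $\beta_\lambda$. Both claims follow.

(2) There are at most $2\beta_\lambda$ links. In a gap of length $g$, take $\lfloor g/20\lambda\rfloor$ disjoint intervals of length $20\lambda$. Their middle halves are witnesses by Lemma \ref{lem:witness}(2). They meet no other run, hence no link, and they are all disjoint. So $\sum\lfloor g/20\lambda\rfloor=O(\beta_\lambda)$ by (1). Every run contains a side of a link or contributes to this sum, and the bounds follow.
\end{proof}

Let $\Gamma$ be the graph whose vertices are the runs and whose edges are the links. A link with both sides in one run is a \emph{loop}.

\begin{lemma}\label{lem:graph}
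\begin{enumerate}
\item The outermost node of a loop has exactly two marked vertices. They are interior, and they carry one and two marks. Distinct loops, for the same or different $\lambda$, have disjoint outermost nodes.
\item Every component of $\Gamma$ is a tree with at most two loops attached.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The outermost node $Z$ lies in a run. The words $Z$ and $Z^*$ have the same period and agree on a full period, so $Z=Z^*$. Hence step (1) applies until we reach a leaf equal to its own dual. This leaf is $LLRR$, $LRLR$, $RLRL$ or $RRLL$. Its marks are $(0,1,2)$, $(0,2,1)$, $(1,2,0)$ or $(2,1,0)$. Its vertices are interior to $Z$, because both sides of the link contain $L$.

By maximality the link reaches this leaf. So the leaf determines the band, the scale and the link. Distinct loops thus have distinct leaves, and their nodes are not nested. Hence they are disjoint.

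(2) Take a link with left side $I$ in the run $S$, right side $I'$ in the run $S'$, and least period $\ell\ge2$. We claim:
\begin{itemize}
\item[(i)] $I$ is the first side in $S$, or $I'$ is the last side in $S'$;
\item[(ii)] if $S\ne S'$, then $I$ is the last side in $S$, or $I'$ is the first side in $S'$.
\end{itemize}

Suppose that (i) fails, and let $(x,y)$ be the outermost pair of the link. Both runs continue outwards for at least $20\lambda$ letters. By periodicity, $U_{x-i}\ne U_{y+i}$ for $1\le i\le\ell$. By maximality of the link, $(x,y)$ is the outermost pair of its band. Lemma \ref{lem:ends} then gives $\ell$ consecutive equal letters in a run, contradicting $\ell\ge2$.

Suppose that (ii) fails, and let $Z$ be the node between $I$ and $I'$. Both runs continue inwards for at least $20\lambda$ letters, and they share fewer than $4\lambda$. So $Z$ begins with $16\lambda$ letters of $S$, and has at least three letters $L$. Its end letters differ by periodicity. So step (1) applies to $Z$ and prolongs the link, a contradiction.

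Consider a component with $n$ runs, $l$ loops and $e$ other edges, where $l+e>0$. There are $2n$ roles of the form ``first side in $S$'' or ``last side in $S$''. Each loop takes at least one, and each other edge at least two. So $2e+l\le2n$, while $e\ge n-1$ by connectedness. If $l>0$, then $e=n-1$ and $l\le2$.

If $l=0$, choose a link of the component with no other link of the component nested inside it. Since links do not cross, it satisfies both alternatives in (ii). So $2e+1\le2n$, and again $e=n-1$.
\end{proof}

The \emph{rounded length} of an interval is the number of multiples of $\lambda$ in it. For each component of $\Gamma$ with two loops, we call the rounded length of the left side of its first loop a \emph{parameter}.

\begin{proposition}\label{prop:stage}
Given $U$ and the bands of scale greater than $2\lambda$, the bands of scale $2\lambda$ can be recovered from the parameters and a self-delimiting string of $O(\beta_\lambda)$ bits.
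\end{proposition}

\begin{proof}
The reader knows $G$ and the runs. If $G$ has no witness, then there is no band of scale $2\lambda$ by Lemma \ref{lem:witness}(1), and we write nothing. Otherwise $\beta_\lambda\ge1$. Integers below are written in unary.

\textbf{Step I.} Write the number of sides of links in each run, and whether each is a left or a right side. Since links do not cross, this determines $\Gamma$. Write the rounded length of each gap. For each link, write the difference of the rounded lengths of its two sides, which is $-1$, $0$ or $1$. By Lemma \ref{lem:budget}(2), all this takes $O(\beta_\lambda)$ bits.

Take as unknowns the rounded lengths of the left sides of the links. Each run gives an equation: the sum of the unknowns on its edges is known, with loops counted twice. By Lemma \ref{lem:graph}(2), once the parameters are given, each component is a tree with at most one unknown loop. Root the tree at the vertex with that loop, if there is one, and solve from the outer vertices towards the root. This determines all unknowns. So the ends of all links are known up to an error $\lambda$. By Lemma \ref{lem:pin}, a further $O(1)$ bits per link determine all bands that contain a link.

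\textbf{Step II.} Remove these bands from $G$, obtaining $G'$. Let $\Omega$ be the set of numbers $\lfloor x/\lambda\rfloor$, where $x$ lies in a witness contained in $G'$. Every such witness meets a member of a maximal disjoint family of them. So $|\Omega|=O(\beta_\lambda)$ by Lemma \ref{lem:budget}(1).

By Lemma \ref{lem:witness}(1), each remaining band of scale $2\lambda$ has a pair $(x,y)$ with both positions in witnesses contained in $G'$. Choose one such pair per band. For each element of $\Omega$, write how many chosen positions round to it. For each chosen position, write whether it is a left or a right end. Since the pairs do not cross, this locates them up to an error $\lambda$. By Lemma \ref{lem:pin}, a further $O(1)$ bits per band determine these bands.
\end{proof}

\begin{lemma}\label{lem:finish}
Given $U$ and the bands of scale at least $2$, the filling can be recovered from $O(v)$ bits.
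\end{lemma}

\begin{proof}
The positions outside these bands form at most $20v$ maximal constant intervals, which we call blocks. A marked vertex either owns an unmatched letter $R$, and so a block of letters $R$, or it is the middle vertex of a leaf and has capacity $2$. In the second case it is an ear, so it has a neighbor of capacity at least $3$. Its two sides are then at an end of a block of letters $L$. So there are at most $40v$ candidates, and we specify the marked vertices with one bit per candidate.

The indices of the unmarked vertices are now known. We dismantle the triangulation by cutting off interior ears, updating the known indices as we go. First cut off unmarked ears as long as there are any. Then ask of the marked interior vertices, from left to right, whether they are ears. Cut off the first one that is, and repeat.

Cutting off a marked vertex, and the unmarked ears that follow, changes no index beyond its two nearest marked neighbors. So the questions can resume at the marked neighbor on the left. There are at most $v$ positive answers, each of which moves us back by at most one place. So there are at most $2v$ negative answers. The answers determine the triangulation.
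\end{proof}

\begin{theorem}\label{thm:main}
With $t=\min\{\lfloor j/2\rfloor,\lfloor(r+1)/4\rfloor\}$ and an absolute constant $C$, we have
\[
20^{-t}\binom{s+t}t\le N(r,j,s)\le C^r\binom{s+t}t .
\]
\end{theorem}

\begin{proof}
Take a P-resolution with at most $r$ curves and at most $j$ points with $d=2$. Apply Proposition \ref{prop:stage} for decreasing $\lambda$, from some $\lambda>|U|$ down to $\lambda=1$, and then apply Lemma \ref{lem:finish}. By \eqref{eq:budget}, the P-resolution is determined by a string of $O(v)=O(r)$ bits and the list of all parameters.

By Lemma \ref{lem:graph}(1) and Theorem \ref{thm:CS}, each loop accounts for two fixed points, one of which has $d=2$. Distinct loops account for distinct points. So there are at most $\min\{j,(r+1)/2\}$ loops over all scales, and at most $t$ parameters. The parameters add up to at most the number of matched pairs. This is at most $s$, since every matched pair contains a letter $L$. After padding with zeros, there are at most $\binom{s+t}t$ lists. This proves the upper bound.

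For the lower bound we use $N(r,j,s)\ge1$ and $\binom{s+t}t\le(\mathrm e(s+t)/t)^t$. These settle the cases $t=0$ and $s<6t$, since $7\mathrm e<20$. Otherwise put $n=\lfloor s/t\rfloor-2\ge4$, and let $Y$ be the word of the $n$-gon with all capacities $3$.

A zigzag triangulation has two vertices of index $1$, two of index $2$, and all others of index $3$. It is a filling of $Y$ with four marked vertices, two of which have two marks. Every vertex is an ear of some rotation of it, so there are at least $n/2$ such fillings. They give fillings of $Z=LR\,Y\,LR$ in which all marked vertices are interior.

Put $K_1=Z$ and $K_{i+1}=RK_iRZR$. The c.q.s.\ with word $K_t$ has a dual chain of length $t(n+1)+1\le s$. By Lemma \ref{lem:glue}, it has at least $(n/2)^t$ P-resolutions with $4t-1\le r$ curves and $2t\le j$ points with $d=2$. Since $(s+t)/t<n+4\le2n$, this number is at least $(4\mathrm e)^{-t}\binom{s+t}t$.
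\end{proof}

\begin{theorem}\label{thm:wahl}
We have $M_{r+r'+1}\ge2M_rM_{r'}$ and $2^r\le M_r\le C^r$. The limit $\gamma=\lim M_r^{1/r}$ exists and equals $\sup_r(2M_r)^{1/(r+1)}$. Moreover $M_3\ge10$, so $\gamma\ge20^{1/4}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:main} with $j=0$.

The P-resolutions of a given c.q.s.\ with $r$ curves and only Wahl singularities share a hidden index $b_0$. They are simple fillings of $(b_0,k_1,\dots,k_s)$ with $r+1$ marks. Together with Lemma \ref{lem:glue}(3), this shows that $M_r$ is the largest number of simple fillings of a word with $r+1$ marks.

Let $Y$ and $Z$ be words that attain $M_r$ and $M_{r'}$. Consider the cyclic word with six factors
\[
Y\,Z\,Y^*\,Z\,Y\,Z^*.
\]
Read from the first factor, it is $YXZX^*$ with $X=ZY^*$. Read from the second, it is $ZX'YX'^*$ with $X'=Y^*Z$. Both $X$ and $X'$ contain both letters. By Lemma \ref{lem:glue}(2), each reading gives $M_rM_{r'}$ simple fillings with $r+r'+2$ marks. An interior vertex of the second factor is marked in every filling of the second family, and in none of the first. So $M_{r+r'+1}\ge2M_rM_{r'}$.

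Since $M_0=1$, we get $M_r\ge2^r$. The sequence $w\mapsto2M_{w-1}$ is supermultiplicative, so Fekete's lemma gives the statement on $\gamma$. Example \ref{ex:ten} shows that $M_3\ge10$.
\end{proof}

\begin{remark}
The constant $C$ is effective, but we have not tried to make it small. We do not determine $\gamma$, nor the exact value of $M_r$ for any $r\ge2$. In particular, we do not know whether $M_2=4$.
\end{remark}

\section{Examples}\label{s5}

\begin{example}[Small wormhole singularities]
For $(p,a)=(2,1)$ the wormhole word is $L^4$. Every vertex is a tip, so only case (b) occurs, and $m=4(y+z)^2$ with $y,z$ coprime and positive. The first singularity is $\frac1{16}(1,9)$.

For $(p,a)=(4,1)$ the word is $(LRLL)^2$. Case (a) gives $K=LLRLL$, which is $\frac1{15}(1,4)$.

The dual chain $[2,2,7,2,2,3,2,2,2,2,5,5,2,2,2,2]$ in the last example of \cite{Neg} comes from $(p,a,B)=(5,4,L)$.

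By Corollary \ref{B}, there are $1,3,7,18,36$ wormhole singularities with $s=4,5,6,7,8$.
\end{example}

\begin{example}[Ten P-resolutions with three curves and only Wahl singularities]\label{ex:ten}
Consider the dual chain
\[
[3,2,3,2,2,6,2,2,2,6,2,2,3,2,2,6,2,2,2,7].
\]
Its P-resolutions with hidden index $1$ are the fillings of $P_1\cdots P_{20}$ with capacities $(2,2,3,2,2,6,2,2,2,6)$ repeated twice. The cyclic word is $(L^3RL^3R^4L^4R^4)^2$. It can be written as $ZXZX^*$, with $X=X^*$, in the following four ways.
\[
\begin{array}{c|c|c|c}
Z&X&\text{vertices of the first }Z&\text{marks in the first }Z\\ \hline
RL^3R&R^3L^4R^4L^3&P_3,\dots,P_6&\{3,5\}\text{ or }\{4,6\}\\
RL^3R&L^3R^4L^4R^3&P_{10},\dots,P_{13}&\{10,12\}\text{ or }\{11,13\}\\
RL^3R^4L^4R&R^3L^3&P_3,\dots,P_{10}&\{5,7\}\\
RL^4R^4L^3R&L^3R^3&P_6,\dots,P_{13}&\{9,11\}
\end{array}
\]
In the first two rows, $Z$ is a quadrilateral with all capacities $2$, and both triangulations are fillings. In the last two rows, $Z$ is an octagon, filled by the fan at its vertex of capacity $6$. The second copy of $Z$ is shifted by $10$ and is filled independently. We obtain $4+4+1+1=10$ distinct simple fillings, each with four marks.
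\end{example}

\begin{example}[Unboundedly many P-resolutions with three curves]
Consider the dual chain $[3,\dots,3]$ of length $s\ge4$. The $(s+1)$-gon has $s+1$ zigzag triangulations, and $P_0$ has index $3$ in $s-3$ of them. Each of these gives a P-resolution with three exceptional curves and two singular points with $d=2$. By Theorem \ref{thm:main}, neither number can be lowered, and linear growth in $s$ is the largest possible for three curves.
\end{example}

\end{document}
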